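# A short proof of the Bayes and empirical-Bayes discrepancy in the variable-selection problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the theorem of Scott and Berger (2010) that fully Bayes and empirical-Bayes prior model probabilities differ by a factor of order $\sqrt m$, where $m$ is the number of candidate variables, even when the inclusion probability is estimated at the best rate. Our first goal is a short and complete proof. A single application of the mean value theorem puts the Bernoulli model prior in an exact Gaussian form, which handles both probabilities at once. Our second goal is to record what this form adds: an explicit constant, a converse and a finite-sample bound. We also correct a misplaced factor in the published formula.

## 1. Introduction

This paper concerns the prior under which each of $m$ candidate predictors enters a regression independently with unknown probability $p$. A fully Bayesian analysis integrates over $p$, whereas an empirical-Bayes analysis substitutes an estimate $\hat p$. One might expect the two to agree when $\hat p$ is accurate. Scott and Berger (2010) showed that they do not: models of nearly the true size receive less prior probability under full Bayes, by a factor of order $m^{-1/2}$. This is their Theorem 5.5, the result announced in their abstract. Their Theorems 5.1–5.3, on divergences between the two approaches, are logically separate and are not treated here.

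Our first objective is to simplify the proof. The original combines a Laplace approximation, whose proof is omitted, with two Taylor expansions about the true inclusion probability. We replace all three by one exact identity, proved in two lines, and one passage to the limit. No series expansion is needed, and neither is Stirling's formula or a central limit theorem.

Our second objective is to make the discrepancy explicit. The identity shows that the true model matters only in locating the limit, and that the order of the discrepancy is decided by the distance between $\hat p$ and the fraction of variables in the model under consideration.

Section 2 fixes notation. Section 3 reviews earlier arguments and credits the ingredients of ours. Section 4 contains the proof and its consequences. Section 5 gives a numerical illustration, and Section 6 concludes.

## 2. Preliminaries

### 2.1. Notation

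A model $M_\gamma$ is indexed by $\gamma\in\{0,1\}^m$ and contains $k=\sum_i\gamma_i$ variables. Throughout, $0<k<m$, and we write

$$
x=\frac km,\qquad L(p)=p^k(1-p)^{m-k},\qquad V(p)=p(1-p).
$$

Thus $L(p)$ is the prior probability of $M_\gamma$ given $p$. The true model has size $k_T$, and the true inclusion probability is $p_T\in(0,1)$. All limits are taken as $m\to\infty$, with $k$, $k_T$ and $\hat p$ depending on $m$.

### 2.2. Priors for models

Let $h$ be a fixed probability density on $(0,1)$. Scott and Berger call it $\pi(\cdot)$, but we reserve $\pi$ for the number. The fully Bayes and empirical-Bayes prior probabilities of $M_\gamma$ are

$$
p_F(M_\gamma)=\int_0^1L(p)\,h(p)\,dp,\qquad p_E(M_\gamma)=L(\hat p).
$$

The regression likelihood plays no further role, and $\hat p\in(0,1)$ may come from any method of estimation.

## 3. Approaches to the comparison

### 3.1. Expansion about the truth

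Scott and Berger (2010) compare both probabilities with $L(p_T)$. They expand $\log L(\hat p)$ about $p_T$ and track the cancellation of first-order terms of size $\sqrt m$. For $p_F$ they invoke a Laplace approximation, their Lemma 5.4, and then appeal to a second expansion of the same kind. We know of no later proof of the theorem itself.

The Laplace step is classical. Bissiri and Walker (2010) carry out such a step rigorously for Bernoulli observations, in a more general setting. They prove that a Taylor remainder is uniformly small, enclose the integral between two Gaussian integrals, and treat the tails in a separate lemma. For uniform $h$ one can instead apply Stirling's formula to a beta function [see Bilodeau, Tang and Stringer (2022) and Hjort and Stoltenberg (2024)]. By either route, the comparison with $L(\hat p)$ remains as a further step. For the related question of when Bayes and empirical-Bayes posteriors merge, see Petrone, Rousseau and Scricciolo (2014).

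### 3.2. An identity at the mode

We compare both probabilities with $L(x)$, the maximum of $L$. There are then no first-order terms to cancel, and an exact formula is available.

That formula, Lemma 4.1 below, is not new. Garivier, Ménard and Stoltz (2019, Appendix A) obtain it from Taylor's theorem, as a statement about Kullback–Leibler divergence, in order to refine Pinsker's inequality. Rescaling an integral and applying dominated convergence is also a familiar form of Laplace's method [cf. Diaconis and Freedman (1986)]. Our contribution is the observation that this one formula supplies everything the theorem needs: the empirical-Bayes probability, the tail bound, the dominating function and the limit.

## 4. Results for variable selection

The only outside facts used in the proofs are Cauchy's mean value theorem, dominated convergence and the integral $\int_{\mathbb R}e^{-t^2/(2v)}\,dt=\sqrt{2\pi v}$.

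### 4.1. An exact Gaussian form

**Lemma 4.1.** *For each $p\in(0,1)$ there is a $\xi$ between $x$ and $p$ such that*

$$
\frac{L(p)}{L(x)}=\exp\left\{-\frac{m(p-x)^2}{2V(\xi)}\right\}\le e^{-2m(p-x)^2}. \tag{1}
$$

**Proof.** For $p=x$ take $\xi=x$. Otherwise, note that $\log L(u)$ and $(u-x)^2/2$ have derivatives $-m(u-x)/V(u)$ and $u-x$. By Cauchy's mean value theorem, the ratio of their increments from $x$ to $p$ is $-m/V(\xi)$ for some intermediate $\xi$. This is the equality, and the inequality holds because $V\le 1/4$. ∎

### 4.2. The asymptotic discrepancy

We can now prove the theorem. It is stated under a weaker assumption on $h$ than the original, and with a matching lower bound.

**Theorem 4.2.** *Let $0<p_T<1$, and let $h$ be continuous and positive at $p_T$. Suppose that*

$$
k_T/m=p_T+O(m^{-1/2}),\qquad k-k_T=O(\sqrt m),\qquad \hat p=p_T\{1+O(m^{-1/2})\}.
$$

*Then*

$$
\frac{p_F(M_\gamma)}{p_E(M_\gamma)}
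=\frac{x^k(1-x)^{m-k}}{\hat p^{\,k}(1-\hat p)^{m-k}}\;h(x)\left[\frac{2\pi x(1-x)}{m}\right]^{1/2}\{1+o(1)\}
=O\!\left(\frac1{\sqrt m}\right). \tag{2}
$$

*For large $m$, the ratio is also at least a positive constant times $m^{-1/2}$.*

**Proof.** Both $x$ and $\hat p$ equal $p_T+O(m^{-1/2})$. By (1),

$$
\frac{L(x)}{p_E(M_\gamma)}=\exp\left\{\frac{m(\hat p-x)^2}{2V(\xi)}\right\},\qquad \xi\to p_T, \tag{3}
$$

which is at least $1$ and is bounded. Since $h(x)\to h(p_T)$ and $V(x)\to V(p_T)$, every assertion follows on multiplying (3) by

$$
\frac{\sqrt m\;p_F(M_\gamma)}{L(x)}=\sqrt m\int_0^1\frac{L(p)}{L(x)}\,h(p)\,dp\;\longrightarrow\;h(p_T)\sqrt{2\pi V(p_T)}. \tag{4}
$$

It remains to prove (4). By (1) and $\int h=1$, the range $|p-x|>m^{-1/3}$ contributes at most $\sqrt m\,e^{-2m^{1/3}}\to0$. For large $m$, the remaining range lies in $(0,1)$, and $h\le 2h(p_T)$ on it. Putting $p=x+t/\sqrt m$ and using (1), its contribution is

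$$
\int_{|t|\le m^{1/6}}h\!\left(x+\frac t{\sqrt m}\right)\exp\left\{-\frac{t^2}{2V(\xi)}\right\}dt,
$$

where now $\xi$ lies between $x$ and $x+t/\sqrt m$. The integrand is at most $2h(p_T)e^{-2t^2}$, and for each fixed $t$ it tends to $h(p_T)\exp\{-t^2/(2V(p_T))\}$. Dominated convergence gives (4). ∎

Two comments are needed on the relation of this statement to the original.

First, the theorem holds for every sequence satisfying its hypotheses. It therefore holds uniformly over all models and estimates that satisfy them with given $O(\cdot)$ constants, since a failure of uniformity would produce a sequence on which it fails. If $k_T$ and $\hat p$ are random and the hypotheses hold in probability, this uniformity gives the conclusions in probability.

Second, Lemma 5.4 and Theorem 5.5 of Scott and Berger (2010) print $h(x)$ inside the square root. This makes no difference for the uniform prior, or to the rate, but in general the factor belongs outside, as in (2). To check this independently, take $h(p)=\tfrac12+p$ and $p_T=\tfrac14$. By the formula for the mean of a beta distribution, $p_F(M_\gamma)$ is exactly $\tfrac12+\tfrac{k+1}{m+2}$ times its value under the uniform prior. This multiplier tends to $3/4$, whereas the printed formula would require $\sqrt{3/4}$.

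### 4.3. Consequences

The proof identifies the constant, and shows that the assumed rate cannot be relaxed.

**Corollary 4.3.** *Let $p_T$ and $h$ be as in Theorem 4.2, and suppose only that $x\to p_T$ and $\hat p\to p_T$. Then $p_F(M_\gamma)/p_E(M_\gamma)=O(m^{-1/2})$ if and only if $\hat p-x=O(m^{-1/2})$. In that case*

$$
\frac{p_F(M_\gamma)}{p_E(M_\gamma)}
=h(p_T)\sqrt{\frac{2\pi V(p_T)}{m}}\,\exp\left\{\frac{m(\hat p-x)^2}{2V(p_T)}\right\}\{1+o(1)\}.
$$

**Proof.** The derivations of (3) and (4) use only $x\to p_T$ and $\hat p\to p_T$. Their product is bounded exactly when $m(\hat p-x)^2$ is bounded. Replacing $V(\xi)$ by $V(p_T)$ then changes the exponent by $o(1)$. ∎

For a bounded prior density, the rate $m^{-1/2}$ can be read from Lemma 4.1 without taking any limit.

**Corollary 4.4.** *If $h\le B$, then for all $0<k<m$ and $0<\hat p<1$,*

$$
\frac{p_F(M_\gamma)}{p_E(M_\gamma)}\le B\sqrt{\frac{\pi}{2m}}\,
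\exp\left\{\frac{m(\hat p-x)^2}{2\min\{V(x),V(\hat p)\}}\right\}. \tag{5}
$$

**Proof.** Integrating the inequality in (1) gives $p_F(M_\gamma)\le B\,L(x)\sqrt{\pi/(2m)}$. Divide by $L(\hat p)$ and apply the equality in (1), noting that $V(\xi)\ge\min\{V(x),V(\hat p)\}$ because $V$ is concave. ∎

## 5. Numerical illustration

Take $h$ uniform, $m$ even and $x=\hat p=p_T=1/2$, so that the estimate is exactly right. The ratio is then $2^m/\{(m+1)\binom m{m/2}\}$. The leading term of (2) and the bound (5) both equal $\sqrt{\pi/(2m)}$, so the constant in (5) cannot be improved. The approximation is already close for moderate $m$.

| $m$ | Exact ratio | $\sqrt{\pi/(2m)}$ |
|---|---|---|
| 10 | 0.369 | 0.396 |
| 30 | 0.223 | 0.229 |
| 100 | 0.124 | 0.125 |

## 6. Summary

As a function of $p$, the prior probability of a model is a Gaussian-shaped peak of width of order $m^{-1/2}$, centered at $k/m$. Empirical Bayes evaluates the peak at a point within a bounded number of widths of its center, and so obtains a quantity comparable to its height. Full Bayes integrates the peak, and so obtains a quantity comparable to its height times its width. The discrepancy found by Scott and Berger is that width, and identity (1) turns this description into a proof.
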